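\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Horizontal De Giorgi problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[De Giorgi's conjecture in the Heisenberg group]{De Giorgi's conjecture for horizontal directions in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entire solutions of the Allen--Cahn equation in the Heisenberg group that increase along a left-invariant horizontal vector field. We prove that the analogue of De Giorgi's conjecture is false in $\bH^1$, although the Bernstein theorem for smooth intrinsic graphs holds there. Our counterexamples minimize the energy, and all their level sets are entire intrinsic graphs of arbitrarily small slope. They are obtained from an approximation with prescribed flux and a maximum principle for a derivative that commutes with the sub-Laplacian. We also show that in $\bH^n$, $n\ge2$, solutions satisfying the same small slope condition are one-dimensional.
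\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, the Heisenberg group $\bH^n$ is $\R^n\times\R^n\times\R$ with the product
\[
(x,y,t)*(x',y',t')=(x+x',\,y+y',\,t+t'+x\cdot y')
\]
and the left-invariant vector fields
\[
X_i=\partial_{x_i},\qquad Y_i=\partial_{y_i}+x_i\partial_t,\qquad T=\partial_t=[X_i,Y_i].
\]
The \emph{horizontal} fields $X_i,Y_i$ are declared orthonormal. We write $\nabla$ for the horizontal gradient and $\Delta=\sum_i(X_i^2+Y_i^2)$ for the sub-Laplacian, and we drop the index when $n=1$. We are concerned with entire solutions of the Allen--Cahn equation
\begin{equation}\label{AC}\tag{AC}
\Delta u=W'(u)=2(u^3-u),\qquad W(u)=\tfrac12(1-u^2)^2 .
\end{equation}
The factor $2$, which a dilation removes, makes $\tanh x_1$ a solution. A solution is a \emph{minimizer} if no smooth compactly supported perturbation lowers the energy $\int\frac12|\nabla u|^2+W(u)$. It is \emph{one-dimensional} if it is a function of a single linear combination of the variables $x_i,y_i$.

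De Giorgi \cite{DG} conjectured that the level sets of a bounded solution of the Euclidean equation in $\R^N$, strictly increasing in one direction, are hyperplanes, at least for $N\le8$. This was proved by Ghoussoub and Gui \cite{GG} for $N=2$ and by Ambrosio and Cabr\'e \cite{AC}  for $N=3$. Savin \cite{Sa} proved it for $N\le 8$ when the solution tends to $\pm1$ in the direction of monotonicity. Del Pino, Kowalczyk and Wei \cite{dPKW} gave counterexamples for $N\ge9$. For such solutions with uniformly Lipschitz level sets, the conclusion holds in every dimension, by Barlow, Bass and Gui \cite{BBG}.

In $\bH^n$ the problem depends on the direction. Birindelli and Prajapat \cite{BP} proved its weak form, the Gibbons conjecture, for horizontal directions: a solution with $|u|\le1$ that tends to $\pm1$ \emph{uniformly} as $x_1\to\pm\infty$ depends only on $x_1$. Birindelli and Lanconelli \cite{BL} disproved De Giorgi's conjecture for the vertical direction $T$. Their solution is rotationally symmetric, so its horizontal gradient vanishes on the vertical axis. Birindelli and Valdinoci \cite{BV11} found a solution that increases in $t$ and does not depend on $y$. Geometric inequalities for stable solutions were obtained in \cite{FV,BFV}. These works leave the following question.

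\begin{question}
Let $u:\bH^n\to(-1,1)$ solve \eqref{AC} and satisfy $X_1u>0$. Must $u$ be one-dimensional?
\end{question}

For $n\ge5$ the examples of \cite{dPKW}, regarded as functions independent of $t$, give a negative answer. To our knowledge, no answer was known for any $n\le4$. Since $X_1$ does not commute with $\Delta$, the usual argument deducing stability from monotonicity does not apply. It is therefore natural to assume also that $u$ is a minimizer and tends to $\pm1$ along the integral curves of $X_1$. Its level sets are then smooth entire \emph{intrinsic graphs}, which in our coordinates are just graphs in the variable $x_1$.

The corresponding question for sharp interfaces is the Bernstein problem for intrinsic graphs. In $\bH^1$, an entire area-minimizing intrinsic graph is a vertical plane if it is of class $C^2$ \cite{BSV}, or even locally Lipschitz in the Euclidean sense \cite{NSC}. For $n\ge2$ we refer to \cite{BSV} and to the recent preprint \cite{GV}. The Euclidean analogy thus suggests a positive answer in $\bH^1$. Our main result shows that the answer is negative, even under all the additional assumptions above.

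\begin{thm}\label{thm:main}
For every $\eps\in(0,1)$ there is $\kappa_0>0$ such that, for every $\kappa\in(0,\kappa_0)$, equation \eqref{AC} has a smooth solution $u:\bH^1\to(-1,1)$ with the following properties.
\begin{itemize}
\item[(i)] $|\nabla u-(1-u^2)X|\le\eps\,(1-u^2)$ in $\bH^1$. In particular $Xu>0$, and $u(x,y,t)\to\pm1$ as $x\to\pm\infty$ for every $(y,t)$.
\item[(ii)] $u$ is a minimizer, and $Tu>0$. In particular, $u$ is not one-dimensional.
\item[(iii)] $\{u=0\}=\{x=\xi(t)\}$, where $\xi(t)|\xi(t)|/t\to-2\kappa$ as $t\to\pm\infty$.
\end{itemize}
\end{thm}

By (i), the horizontal normal of every level set makes an angle at most $\arcsin\eps$ with $X$. Hence the theorem of Barlow, Bass and Gui fails in $\bH^1$ for arbitrarily small Lipschitz constants, and the uniformity assumption in \cite{BP} cannot be dropped. By (iii), the zero set is asymptotic at large scales to the cone $\{x|x|=-2\kappa t\}$. This is the non-smooth area-minimizing intrinsic graph of Monti, Serra Cassano and Vittone \cite{MSV}, which has a line of characteristic points. Our solutions have no characteristic points on any level set.

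Our second result shows that almost flat counterexamples exist only in the first Heisenberg group.

\begin{thm}\label{thm:rigid}
For every $n\ge2$ there is $\eps_n>0$ such that any solution $u:\bH^n\to(-1,1)$ of \eqref{AC} satisfying $|\nabla u-(1-u^2)X_1|\le\eps_n(1-u^2)$ is one-dimensional.
\end{thm}

We do not decide the problem for $n=2,3,4$ without this smallness condition.

\medskip

The proof of Theorem~\ref{thm:main} has parallels with two ideas that Bombardieri, Fogagnolo and Franceschi \cite{BFF} use for the horizontal mean curvature flow. The first is to approximate a symmetric surface with characteristic points while keeping the first integral of its curvature equation, the \emph{flux}, fixed. Applied to the profile $t=f(x)$ of the cone above, their Riemannian approximation would replace $f'=-|x|/\kappa$ by $-\sqrt{x^2+\epsilon^2}/\kappa$, which never vanishes. A transition layer of unit width has the same effect: on functions $\tanh(x-\xi(t))$, the energy density in $t$ is $\frac43+\frac23(\xi^2+\epsilon^2)\xi'^2$ for a fixed $\epsilon>0$. This observation is only a guide. In the proof we approximate \eqref{AC} by periodic equations and prescribe the flux of their solutions. The flux then prevents the limit from being one-dimensional.

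The second idea, which we adapt to the central field $T$, is to apply the maximum principle to right-invariant derivatives, which commute with $\Delta$, and to use a symmetry of the solution to convert the result into a left-invariant estimate. Right-invariant derivatives were used earlier in \cite{CC,BFV,Ga}. Our solutions do not depend on $y$, as in \cite{BV11}, so that $Yu=x\,Tu$. We estimate $Tu$ precisely enough to make $Yu$ small compared with $1-u^2$, even where this quantity is exponentially small. This is what gives the sign of $Xu$ in the whole space.

\subsection{Structure of the paper}
Section~\ref{s:heis} contains the symmetry reduction, the local estimates and the Euclidean results that we need. Section~\ref{s:flux} carries out the approximation by prescribed flux. Theorem~\ref{thm:main} is proved in Section~\ref{s:existence}, where the main step is Proposition~\ref{prop:tail}. Section~\ref{s:rigid}, which is independent of Sections~\ref{s:flux} and~\ref{s:existence}, proves Theorem~\ref{thm:rigid}.

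\section{The Heisenberg group}\label{s:heis}

\subsection{Right-invariant structure and symmetry reduction}
The right-invariant vector fields of $\bH^1$ are spanned by
\[
\tilde X=\partial_x+y\partial_t,\qquad \tilde Y=\partial_y,\qquad T=\partial_t .
\]
They commute with $X$ and $Y$. If $\tilde Yu=0$, we regard $u$ as a function of $(x,t)\in\R^2$, and
\begin{equation}\label{eq:reduction}
\nabla u=u_xX+xu_tY,\qquad \Delta u=u_{xx}+x^2u_{tt}.
\end{equation}

\subsection{Periodic approximation and local estimates}
For $R\in[10,\infty)$ let $m(x)=\operatorname{dist}(x,2R\Z)$, and for $R=\infty$ let $m(x)=|x|$. We consider
\begin{equation}\label{ACR}\tag{AC$_R$}
u_{xx}+m^2u_{tt}=W'(u)\qquad\text{in }\R^2 .
\end{equation}
In the strip $|x|<R$ this is \eqref{AC} for functions independent of $y$. Until the end of Section~\ref{s:existence}, the letters $c,C$ denote positive absolute constants. In particular, they do not depend on $R$.

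Set $\ell=1+m$, so that $\ell(x+a)\le(1+|a|)\ell(x)$. The \emph{rescaling} of a function $\psi$ at $p=(x_0,t_0)$ is
\[
\hat\psi(a,b)=\psi\bigl(x_0+a,\;t_0+\ell(x_0)b\bigr).
\]
It transforms the operator in \eqref{ACR} into $\partial_a^2+\hat m^2\partial_b^2$. Here $\hat m(a)=m(x_0+a)/\ell(x_0)$ is $1$-Lipschitz and satisfies
\begin{equation}\label{eq:mhat}
\hat m(a)\le1+|a|,\qquad \max_{[-1,1]}\hat m\ge\tfrac12 .
\end{equation}

\begin{lem}\label{lem:local}
Distributional solutions of \eqref{ACR} with $|u|\le1$ are of class $C^2$, and two ordered ones that agree at a point coincide. If such a solution is nondecreasing in $t$, then each $\psi\in\{1-u,\,1+u,\,u_t\}$ satisfies
\begin{equation}\label{eq:harnack}
\|\hat\psi\|_{C^{2,1/2}([-k,k]^2)}\le C(k)\,\psi(p)
\end{equation}
for all $p\in\R^2$ and $k\ge1$. In particular, $\psi$ is positive or vanishes identically, and
\begin{equation}\label{eq:grad}
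|u_x|+\ell u_t\le C(1-u^2),\qquad |u_{xt}|+\ell|u_{tt}|\le Cu_t .
\end{equation}
\end{lem}

\begin{proof}
If $m(x_0)\ge4$, then $\frac15\le\hat m\le\frac75$ on $[-3,3]$, so the classical interior estimates and Harnack inequality apply to the rescaled operator on $(-3,3)^2$. If $m(x_0)<4$, we may assume $|x_0|<4$ by periodicity. Then $\ell(x_0)\le5$, and for $|x|<10$ the operator is the sub-Laplacian of $\bH^1$. In this case we use the interior estimates of \cite{FS}, and the Harnack inequality of \cite{CGL} for nonnegative solutions of $\Delta\psi=V\psi$ with $V$ bounded.

This gives the regularity of $u$, with uniform bounds for $\hat u$. Each of the three functions $\psi$ is a nonnegative solution of $\psi_{xx}+m^2\psi_{tt}=V\psi$, where $V$ is a polynomial in $u$. The Harnack and Schauder estimates give \eqref{eq:harnack} for $k=1$, and a covering gives it for all $k$. The difference of two ordered solutions also solves an equation of this form with $V$ bounded, so it is positive or identically zero.
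\end{proof}

\subsection{Euclidean symmetry results}
We shall use the following two theorems on solutions $q:\R^N\to(-1,1)$ of $\sum_i\partial_i^2q=W'(q)$.

\begin{thm}[\cite{GG}]\label{thm:GG}
If $N=2$ and $\partial_2q>0$, then $q(p)=\tanh(e\cdot p+s)$ for a unit vector $e$ and some $s\in\R$.
\end{thm}

\begin{thm}[\cite{BBG}]\label{thm:BBG}
The same conclusion holds for every $N$ if $\partial_1q>0$, the ratio $|Dq|/\partial_1q$ is bounded, and $q\to\pm1$ as $p_1\to\pm\infty$.
\end{thm}

\section{Approximation by prescribed flux}\label{s:flux}

\subsection{Slow fronts}

\begin{defn}
A solution of \eqref{ACR} is \emph{increasing} if $|u|<1$ and $u_t>0$. Its \emph{speed} is
\[
M(u)=\sup_{\R^2}\ell u_t .
\]
An increasing solution is a \emph{front} if there is $\xi:\R\to\R$ such that $\operatorname{sgn}u(x,t)=\operatorname{sgn}(x-\xi(t))$.
\end{defn}

Below, $\eta_0\in(0,\frac14)$ is an absolute constant, which will be decreased finitely many times.

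\begin{lem}\label{lem:slow}
An increasing solution with $M(u)\le\eta_0$ satisfies $\bigl||u_x|-(1-u^2)\bigr|\le\frac1{10}$. In particular, $|u_x|\ge\frac13$ wherever $|u|\le\frac34$.
\end{lem}

\begin{proof}
Take increasing solutions $u_j$, for arbitrary values $R_j$, with $M(u_j)\to0$, and rescale them at arbitrary points. We have $0<\partial_b\hat u_j\le(1+|a|)M(u_j)$. By Lemma~\ref{lem:local}, a subsequence of $\hat u_j$ converges in $C^2_{\rm loc}$ to a function $q(a)$ with $q''=W'(q)$ and $|q|\le1$.

Since $\partial_b\hat u_j$ is a positive solution of the linearized equation,
\[
\iint\zeta_a^2+\hat m_j^2\zeta_b^2+W''(\hat u_j)\zeta^2\ge0\qquad\text{for all }\zeta\in C^\infty_c(\R^2).
\]
Choose $\zeta=\zeta_1(a)\zeta_2(b/k)$, and let first $j\to\infty$ and then $k\to\infty$. We obtain $\int\zeta_1'^2+W''(q)\zeta_1^2\ge0$. This excludes $q\equiv0$, because $W''(0)<0$. It also excludes the nonconstant periodic solutions, for which $q'$ solves the linearized equation and has infinitely many zeros. Hence $q=\pm1$ or $q=\pm\tanh(a-a_0)$. In all these cases $|q'|=1-q^2$, and the lemma follows by contradiction.
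\end{proof}

For $r>0$ put $\ell_r(x_0)=\ell(x_0)+\min\{r,R\}$. Then $\ell\le\ell_r(x_0)$ on $[x_0-r,x_0+r]$, and $\ell_{kr}\le k\ell_r$ for $k\ge1$.

\begin{lem}\label{lem:front}
Let $u$ be a front with $M=M(u)\le\eta_0$. Then the following hold.
\begin{itemize}
\item[(i)] For each $t$, the set $\{x:|u(x,t)|\le\frac34\}$ is an interval contained in $\{|x-\xi(t)|<3\}$, and $u_x\ge\frac13$ on it. Moreover, $\xi\in C^1$ and $0<-\ell(\xi)\xi'\le3M$.
\item[(ii)] There is an absolute constant $c_1>0$ such that, for all $r>0$,
\[
M|t-t_0|\le c_1r\,\ell_r(\xi(t_0))\quad\Longrightarrow\quad|\xi(t)-\xi(t_0)|\le r .
\]
\item[(iii)] $1-u^2\le Ce^{-|x-\xi(t)|/4}$ and $\ell u_t\le CMe^{-|x-\xi(t)|/4}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem:slow}, $u(\cdot,t)$ maps each component of this set monotonically onto $[-\frac34,\frac34]$, with $|u_x|\ge\frac13$. There is only one component, since there is only one zero. The last assertion follows from the implicit function theorem, which gives $\xi'=-u_t/u_x$.

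(ii) Consider an interval of length $r$ with an endpoint at $x_0$. The mean of $m$ on it is at least $c\min\{r,R\}$. If $r\le m(x_0)$ the mean is also at least $m(x_0)/2$, and otherwise $m(x_0)\le\min\{r,R\}$. So the integral of $\ell$ on this interval is at least $cr\ell_r(x_0)$. It remains to integrate the inequality $\ell(\xi)|\xi'|\le3M$.

(iii) Let $D=|x_0-\xi(t_0)|$. We may assume $D\ge12$. Put $\Lambda=\ell_{2D}(\xi(t_0))$ and consider the rectangle $|x-x_0|\le D/2$, $|t-t_0|\le\Lambda D/2$. If $\eta_0\le c_1/16$, then (ii) with $r=D/4$ shows that $|x-\xi(t)|\ge3$ in the rectangle. Thus $|u|>\frac34$ there, and both $\psi=1-|u|$ and $\psi=u_t$ satisfy $\psi_{xx}+m^2\psi_{tt}\ge\psi$. Since $m\le\Lambda$ in the rectangle, the function
\[
\frac{\cosh(x-x_0)+\cosh((t-t_0)/\Lambda)}{\cosh(D/2)}
\]
satisfies the opposite inequality, and it is at least $1$ on the boundary. Hence $\psi(x_0,t_0)\le4e^{-D/2}\max\psi$, the maximum being taken over the rectangle. We conclude because $1-|u|\le1$ and $\ell(x_0)u_t\le(1+D)M$ there.
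\end{proof}

\subsection{The flux}
For a front $u$ with $M(u)\le\eta_0$, set $z=u_x-(1-u^2)$. Equation \eqref{ACR} becomes
\begin{equation}\label{eq:z}
z_x-2uz=-m^2u_{tt},
\end{equation}
which implies $\frac12\partial_t(m^2u_t^2-z^2)=-\partial_x(zu_t)$. By \eqref{eq:grad} and Lemma~\ref{lem:front}(iii), the functions $z$ and $\ell u_t$ are bounded by $Ce^{-|x-\xi(t)|/4}$. Therefore the \emph{flux}
\begin{equation}\label{eq:flux}
h(u)=\frac12\int_\R\bigl(m^2u_t^2-z^2\bigr)\,dx
\end{equation}
does not depend on $t$. This is a Hamiltonian identity in the sense of Gui \cite{Gui}. The same exponential bound justifies all passages to the limit in \eqref{eq:flux} below.

The integrand in \eqref{eq:flux} has no sign. Nevertheless, the flux controls the speed in the whole plane, uniformly in $R$.

\begin{prop}\label{prop:flux}
Every front with $M(u)\le\eta_0$ satisfies $cM(u)^2\le h(u)\le CM(u)^2$.
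\end{prop}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:front}(iii). For the lower bound, multiply \eqref{eq:z} by $-uz$ and integrate in $x$:
\[
\int_\R\bigl(\tfrac12u_x+2u^2\bigr)z^2\,dx=\int_\R uz\,m^2u_{tt}\,dx .
\]
By Lemmas~\ref{lem:slow} and~\ref{lem:front}(i), $\frac12u_x+2u^2\ge\frac16$. Hence, for every $t$,
\begin{equation}\label{eq:coercive}
\|z\|_{L^2(dx)}\le6\,\|m^2u_{tt}\|_{L^2(dx)} .
\end{equation}

Let $u_j$ be fronts, for arbitrary values $R_j$, with $M_j=M(u_j)\to0$. Since we may decrease $\eta_0$, it suffices to show that $h(u_j)/M_j^2$ has a positive limit along a subsequence.

\emph{Step 1 (linearization).} Choose $(x_j,t_j)$ at which $\ell\,\partial_tu_j\ge M_j/2$. By Lemma~\ref{lem:front}(iii), $|x_j-\xi_j(t_j)|\le C$. So \eqref{eq:grad} gives $\ell\,\partial_tu_j\ge cM_j$ at $p_j=(\xi_j(t_j),t_j)$. Rescale at $p_j$ and set $\psi_j=\partial_b\hat u_j/M_j$, so that $c\le\psi_j(0,0)\le1$.

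As in the proof of Lemma~\ref{lem:slow}, $\hat u_j\to\tanh a$. By \eqref{eq:mhat} and \eqref{eq:harnack}, along a subsequence $\hat m_j\to\hat m\not\equiv0$ locally uniformly and $\psi_j\to\psi>0$ in $C^2_{\rm loc}$, where
\begin{equation}\label{eq:linear}
\psi_{aa}+\hat m^2\psi_{bb}=W''(\tanh a)\,\psi .
\end{equation}
By Lemma~\ref{lem:front}(ii), the rescaled zero sets converge locally uniformly to $\{a=0\}$. Lemma~\ref{lem:front}(iii) and \eqref{eq:harnack} then show that $\psi$ and its derivatives up to order two are bounded by $Ce^{-|a|/5}$, uniformly in $b$.

\emph{Step 2 (a Liouville property).} The function $G(b)=\int\hat m^2\psi^2\,da$ is bounded, and \eqref{eq:linear} gives
\[
\tfrac12G''(b)=\int\hat m^2\psi_b^2\,da+\int\bigl(\psi_a^2+W''(\tanh a)\psi^2\bigr)\,da .
\]
The last integral is nonnegative, because $\tanh'$ is a positive solution of the linearized equation. Thus $G$ is bounded and convex, hence constant, and $\hat m\psi_b\equiv0$.

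\emph{Step 3 (conclusion).} On the line $t=t_j$ we have $m\,\partial_tu_j/M_j=\hat m_j\psi_j$ and $m^2\partial_t^2u_j/M_j=\hat m_j^2\partial_b\psi_j$. By \eqref{eq:grad} and Lemma~\ref{lem:front}(iii), both are bounded by $Ce^{-|a|/4}$. The second tends to zero pointwise by Step~2. By \eqref{eq:coercive} and dominated convergence,
\[
\frac{h(u_j)}{M_j^2}\longrightarrow\frac12\int\hat m(a)^2\psi(a,0)^2\,da>0 .\qedhere
\]
\end{proof}

\subsection{Periodic fronts}
We now fix $R<\infty$ and construct solutions by minimization on a cylinder. The method is that of plane-like minimizers in periodic media; see \cite{Mo}, and \cite{BV08} for the Heisenberg group.

\begin{lem}\label{lem:periodic}
For each $\lambda>0$ there is an increasing solution $u_\lambda$ of \eqref{ACR} such that
\begin{equation}\label{eq:periodic}
u_\lambda(0,0)=0,\qquad u_\lambda(x+2R,t)=u_\lambda(x,t+2R/\lambda),\qquad \lim_{t\to\pm\infty}u_\lambda=\pm1 .
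\end{equation}
The maps $\lambda\mapsto u_\lambda\in C^2_{\rm loc}(\R^2)$ and $\lambda\mapsto M(u_\lambda)$ are continuous, and $M(u_\lambda)\to0$ as $\lambda\to0$.
\end{lem}

\begin{proof}
We look for $u(x,t)=U(x,x+\lambda t)$, with $U=U(x,s)$ defined on $(\R/2R\Z)\times\R$. Equation \eqref{ACR} is then the Euler--Lagrange equation of
\[
E_\lambda(U)=\frac1{2R}\iint\Bigl(\tfrac12(U_x+U_s)^2+\tfrac12\lambda^2m^2U_s^2+W(U)\Bigr)\,dx\,ds ,
\]
where $U_x+U_s$ and $mU_s$ are distributional derivatives. Let $\cK$ consist of the functions with $|U|\le1$ and finite energy whose translates $U(x,s+k)$ tend to $\pm1$ in $L^1_{\rm loc}$ as $k\to\pm\infty$. This class does not depend on $\lambda$. Put $I_\lambda=\inf_\cK E_\lambda$.

We use two elementary facts. First, sequences with $|U|\le1$ and bounded energy are bounded in $H^1_{\rm loc}(\{m>0\})$. They are thus precompact in $L^1_{\rm loc}$, and the energy is lower semicontinuous under this convergence. Second, a function with $|U|\le1$ and finite energy that is nondecreasing in $s$ belongs to $\cK$, unless it is one of the constants $\pm1$. Indeed, its limits as $s\to\pm\infty$ have zero energy, so each of them is a constant equal to $1$ or $-1$.

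\emph{Step 1 (existence).} Minimize $E_\lambda$ among the $U\in\cK$ equal to $\pm1$ for $\pm s\ge N$. Cutting off in $N-1<|s|<N$ shows that these minima tend to $I_\lambda$ as $N\to\infty$. Among the minimizers, choose $U_N$ with the least integral over $\{|s|<N\}$.

For $k>0$ let $U_N^k=U_N(x,s+k)$. Then $\min\{U_N,U_N^k\}$ is admissible for the same problem, and $\max\{U_N,U_N^k\}$ is admissible for its translate. Their energies add up to $2E_\lambda(U_N)$, so the former is a minimizer. By the choice of $U_N$ we get $U_N\le U_N^k$. Thus $U_N$ is nondecreasing in $s$.

Translate $U_N$ in $s$ so that it has mean zero on $\{|s|<1\}$, and let $N\to\infty$ along a subsequence. By the two facts above, the limit minimizes $E_\lambda$ in $\cK$. Truncation at $\pm1$ does not increase the energy, so every minimizer gives a solution of \eqref{ACR}. The one just obtained is increasing by Lemma~\ref{lem:local}. We translate it so that it vanishes at the origin, and call it $U_\lambda$. Then \eqref{eq:periodic} holds.

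\emph{Step 2 (uniqueness and continuity).} If two minimizers in $\cK$ vanish at the origin, their minimum and maximum are minimizers as well. These are ordered solutions that agree at a point, so they coincide. Hence $U_\lambda$ is unique.

For $\lambda<\lambda'$ we have $E_\lambda\le E_{\lambda'}\le(\lambda'/\lambda)^2E_\lambda$, so $I_\lambda$ is continuous. Let $\lambda_j\to\lambda>0$. By Lemma~\ref{lem:local}, the sequence $U_{\lambda_j}$ is precompact in $C^2_{\rm loc}$. Any limit is nondecreasing in $s$, vanishes at the origin and has energy at most $I_\lambda$, so it is $U_\lambda$. By monotonicity in $s$, the convergence is uniform on the cylinder. In view of the bound $\ell u_t\le C(1-u^2)$, this also gives $M(u_{\lambda_j})\to M(u_\lambda)$.

\emph{Step 3 (small $\lambda$).} We have $I_\lambda\le E_\lambda(\tanh s)\le\frac43+\frac23\lambda^2R^2$. On the other hand,
\[
\tfrac12(U_x+U_s)^2+W(U)\ge(\partial_x+\partial_s)\bigl(U-\tfrac13U^3\bigr),
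\]
so these two terms contribute at least $\frac43$ to $E_\lambda(U_\lambda)$. In the variables $(x,t)$, this gives
\[
\int_{x_0-R}^{x_0+R}\!\int_\R m^2(\partial_tu_\lambda)^2\,dt\,dx\le\tfrac83R^3\lambda\qquad\text{for every }x_0 .
\]
By \eqref{eq:grad}, the left-hand side is at least $c\,\partial_tu_\lambda(x_0,t_0)^2$ for every $t_0$. Since $\ell\le1+R$, we conclude that $M(u_\lambda)\to0$.
\end{proof}

\begin{thm}[Prescribing the flux]\label{thm:approx}
There is an absolute constant $h_0>0$ such that, for every $h\in(0,h_0)$ and every $R\in[10,\infty)$, equation \eqref{ACR} has a front $u$ with
\[
u(0,0)=0,\qquad M(u)\le\min\{\eta_0,C\sqrt h\},\qquad h(u)=h .
\]
\end{thm}

\begin{proof}
The zero set of $u=u_\lambda$ is a $C^1$ graph $t=F(x)$, with $F'=-u_x/u_t$ and $F(x+2R)=F(x)-2R/\lambda$. Suppose that $M(u_\lambda)\le\eta_0$. Lemma~\ref{lem:slow} gives $|F'|\ge1/(3\eta_0)>1$, and therefore $F'<-1$. It follows that $u_\lambda$ is a front and that $\lambda<1$.

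By Lemma~\ref{lem:periodic} there is then a least $\lambda_0>0$ with $M(u_{\lambda_0})=\eta_0$, and $M(u_\lambda)\le\eta_0$ on $(0,\lambda_0]$. On this interval $h(u_\lambda)$ is continuous, by dominated convergence at $t=0$. By Proposition~\ref{prop:flux}, it tends to $0$ as $\lambda\to0$ and is at least $h_0=c\eta_0^2$ at $\lambda_0$. Hence it takes the value $h$. The bound on the speed follows from the same proposition.
\end{proof}

\section{The main existence result}\label{s:existence}

\subsection{A maximum principle for the vertical derivative}
In this subsection $R=\infty$, so $\ell=1+|x|$, and $\nabla,\Delta$ are given by \eqref{eq:reduction}. Small speed means that $Yu=xu_t$ is small. To find the sign of $u_x$ far from the zero set, we need it to be small relative to $1-u^2$.

\begin{prop}\label{prop:tail}
For every $\delta>0$ there is $\eta\in(0,\eta_0]$ such that every front with $R=\infty$ and $M(u)\le\eta$ satisfies
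\[
|x|\,u_t\le\delta\,(1-u^2)\qquad\text{in }\R^2 .
\]
\end{prop}

\begin{proof}
Write $u=\tanh v$ and $\omega=v_t=u_t/(1-u^2)$. By \eqref{eq:grad}, for an absolute constant $C_1$,
\begin{equation}\label{eq:vbounds}
|v_x|+\ell\omega\le C_1,\qquad|\omega_x|\le C_1\omega .
\end{equation}
The equation becomes
\begin{equation}\label{eq:v}
\Delta v=2u\,(|\nabla v|^2-1).
\end{equation}
Let $\cL=\Delta-4u\,\nabla v\cdot\nabla$. From \eqref{eq:v}, and since $T$ commutes with $\nabla$ and $\Delta$,
\begin{equation}\label{eq:L}
\begin{aligned}
\cL\omega&=2(1-u^2)(|\nabla v|^2-1)\,\omega\ge-2(1-u^2)\,\omega,\\
\cL v&=-2u\,(1+|\nabla v|^2),\\
\cL(v-x)&=-2u\,\bigl((v_x-1)^2+x^2\omega^2\bigr).
\end{aligned}
\end{equation}
The last identity will allow us to bound $x^2\omega^2$ in terms of the growth of $v-x$.

Fix a small $\theta\in(0,\frac14)$. We shall choose first $D_\theta$ large and then $\eta$ small, both depending only on $\theta$, and show that $x^2\omega^2\le C\theta$ at any given point $p_0$. This proves the proposition. Translations in $t$ and the map $u\mapsto-u(-x,-t)$ preserve fronts and their speed. We may therefore assume that $p_0=(x_0,0)$ and that $D=x_0-\xi_0\ge0$, where $\xi_0=\xi(0)$.

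If $D\le D_\theta$, then \eqref{eq:vbounds} gives $\ell(x_0)\omega(p_0)\le(1+D_\theta)e^{C_1D_\theta}\eta$, which suffices for $\eta$ small. Assume from now on that $D>D_\theta$. Set
\[
x_1=\xi_0+2\theta D,\qquad L=D/\theta,\qquad\Lambda=\ell_{2L}(\xi_0),\qquad Q=[x_1,x_1+L]\times[-\Lambda L,\Lambda L].
\]
Then $p_0\in Q$, and $|x|\le\Lambda$ in $Q$. If $\eta\le c_1\theta^4/2$, Lemma~\ref{lem:front}(ii) with $r=\theta D$ gives $|\xi(t)-\xi_0|\le\theta D$ for $|t|\le\Lambda L$. Thus $\theta D\le x-\xi(t)\le x-x_1+3\theta D$ in $Q$. For $D_\theta$ large, we obtain
\begin{equation}\label{eq:inQ}
0<v\le C_1(x-x_1+3\theta D),\qquad1-u^2\le Ce^{-\theta D/4},\qquad u\ge\tfrac12\qquad\text{in }Q .
\end{equation}

\emph{Step 1 (an upper bound for $v$).} Let
\[
\bar v=3C_1\theta D+(1+\theta)(x-x_1)+\frac{C_1}L\Bigl((x-x_1)^2+\frac{t^2}{\Lambda^2}\Bigr).
\]
By \eqref{eq:inQ}, $v\le\bar v$ on $\partial Q$. At an interior maximum point of $v-\bar v$ we would have $v_x\ge1+\theta$, and \eqref{eq:v} would give
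\[
2\theta\le\Delta v\le\Delta\bar v\le4C_1/L=4C_1\theta/D .
\]
This is impossible if $D_\theta>2C_1$. Hence $v\le\bar v$ in $Q$, and in particular
\begin{equation}\label{eq:vup}
v(p_0)-(x_0-x_1)\le C\theta D .
\end{equation}

\emph{Step 2 (a subsolution).} Let $\Theta(x)=\int_{x_1}^xs^4(1+s^2)^{-1}ds$. Then $0\le\Theta'\le x^2$ and $|\Theta''|\le2x^2$. In $Q$ we also have $0\le\Theta\le L(|x|+L)^2\le L^3\ell^2$, so $\Theta\omega^2\le CL^3$. By \eqref{eq:vbounds}, \eqref{eq:L} and \eqref{eq:inQ},
\begin{align*}
\cL(\Theta\omega^2)&=(\Theta''-4uv_x\Theta')\,\omega^2+4\Theta'\omega\omega_x+2\Theta\bigl(\omega\cL\omega+|\nabla\omega|^2\bigr)\\
&\ge-Ax^2\omega^2-CL^3e^{-\theta D/4}
\end{align*}
for an absolute constant $A$. We take $D_\theta$ so large that $CL^3e^{-\theta D/4}<\theta$. In $Q$ we have $\cL(v-x)\le-x^2\omega^2$ and $\cL v\le-1$. Hence
\[
P=\Theta\omega^2-A(v-x+x_1)-\theta v
\]
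satisfies $\cL P>0$ in $Q$. Moreover, $P\le0$ on the side $x=x_1$, and $P\le C_2L^3$ in $Q$ for an absolute constant $C_2$.

\emph{Step 3 (localization).} The function $N_0=x-x_1+\sqrt{1+t^2/\Lambda^2}$ satisfies $|\nabla N_0|\le\sqrt2$ and $|\Delta N_0|\le1$ in $Q$. For a large absolute constant $B$, the function $N=N_0+Bv$ therefore satisfies $\cL N\le-1$ and $|\nabla N|\le C$. It follows that $\cL e^{\mu N}\le0$ for a small absolute constant $\mu>0$.

On the other three sides of $Q$ we have $N\ge L$. So $P-C_2L^3e^{\mu(N-L)}$ is nonpositive on $\partial Q$. It is a strict subsolution, hence has no interior maximum, and is nonpositive in $Q$. For $\theta$ small we have $N(p_0)\le CD\le L/2$. Thus, for $D_\theta$ large,
\[
P(p_0)\le C_2L^3e^{-\mu L/2}\le\theta D .
\]
Together with \eqref{eq:vup}, this gives $\Theta(x_0)\,\omega(p_0)^2\le C\theta D$.

The interval $[x_1,x_0]$ has length at least $D/2\ge5$, so the mean of $s^2$ on it is at least $\max\{2,x_0^2/4\}$. Since $\Theta'(s)\ge s^2-1$, we get $\Theta(x_0)\ge Dx_0^2/16$. Hence $x_0^2\,\omega(p_0)^2\le C\theta$.
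\end{proof}

\begin{cor}\label{cor:monotone}
For every $\eps>0$ there is $\eta\in(0,\eta_0]$ such that every front with $R=\infty$ and $M(u)\le\eta$ satisfies $|\nabla u-(1-u^2)X|\le\eps(1-u^2)$.
\end{cor}

\begin{proof}
By \eqref{eq:grad}, $x^2|u_{tt}|\le C|x|u_t$. Proposition~\ref{prop:tail} and the equation then give
\begin{equation}\label{eq:ode}
|u_{xx}+2u(1-u^2)|\le C\delta\,(1-u^2).
\end{equation}
Fix $t$ and take $\delta$ small. On the interval where $|u|\le\frac34$ we know that $u_x>0$. On the half-line to its right, $u$ is bounded and, by \eqref{eq:ode}, strictly concave. So $u_x>0$ there. On the half-line to its left, $u$ is bounded and strictly convex, with the same conclusion.

Suppose $u(x,t)\ge0$. Multiply \eqref{eq:ode} by $2u_x$ and integrate over $(x,\infty)$. Since $u\to1$ and $u_x\to0$ at $+\infty$,
\[
\bigl|u_x^2-(1-u^2)^2\bigr|\le C\delta\int_u^1(1-s^2)\,ds\le C\delta\,(1-u^2)^2 .
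\]
If $u(x,t)<0$, integrate over $(-\infty,x)$ instead. Hence $|u_x-(1-u^2)|\le C\delta(1-u^2)$ everywhere. We conclude by \eqref{eq:reduction} and Proposition~\ref{prop:tail}.
\end{proof}

\subsection{Letting $R\to\infty$: proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta$ be given by Corollary~\ref{cor:monotone}, and set
\begin{equation}\label{eq:hkappa}
h=\tfrac43\bigl(1-(1+\kappa^2)^{-1/2}\bigr).
\end{equation}
If $\kappa_0$ is small, Theorem~\ref{thm:approx} provides for every finite $R\ge10$ a front $u^R$ with $u^R(0,0)=0$, $M(u^R)\le\eta$ and $h(u^R)=h$.

\emph{Step 1 (the limit is a front).} By Lemmas~\ref{lem:local} and~\ref{lem:front}(i), along a sequence $R\to\infty$ we have $u^R\to u$ in $C^2_{\rm loc}$, and the functions $\xi^R$ describing the zero sets converge locally uniformly to some $\xi$. The limit $u$ solves \eqref{AC}, and is smooth by \cite{FS}. Since $u(0,0)=0$, Lemma~\ref{lem:local} gives $|u|<1$.

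We have $(x-\xi(t))\,u\ge0$, and $u_x\ge\frac13$ wherever $|u|<\frac34$. Hence $\operatorname{sgn}u=\operatorname{sgn}(x-\xi(t))$. By dominated convergence, the integral \eqref{eq:flux} for $u$ at $t=0$ equals $h>0$. Thus $u_t\not\equiv0$, and so $u_t>0$ everywhere. We have shown that $u$ is a front with $M(u)\le\eta$ and flux $h$. Corollary~\ref{cor:monotone} proves (i).

\emph{Step 2 (asymptotics).} The function $\xi$ is decreasing. As $t\to\pm\infty$, we have $u_t\to0$ locally uniformly in $x$, by monotonicity and \eqref{eq:grad}. If $\xi$ had a finite limit at $+\infty$ or at $-\infty$, dominated convergence would give $h\le\frac12\int x^2u_t^2\,dx\to0$. Therefore $\xi(t)\to\mp\infty$, and by Lemma~\ref{lem:front}(iii),
\begin{equation}\label{eq:limits}
u(x,t)\to\pm1\qquad\text{as }t\to\pm\infty .
\end{equation}

Let $|t_j|\to\infty$, and rescale $u$ at $(\xi(t_j),t_j)$. Then $\hat m_j\to1$, and a subsequence converges in $C^2_{\rm loc}$ to a solution $q$ of the Euclidean equation in $\R^2$. It satisfies $q(0,0)=0$ and $q(a,0)\to\pm1$ as $a\to\pm\infty$, and either $q_b>0$ or $q_b\equiv0$. By Theorem~\ref{thm:GG} in the first case, and directly in the second,
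\[
q=\tanh(a\cos\vartheta+b\sin\vartheta)\qquad\text{for some }\vartheta\in[0,\pi/2).
\]
Passing to the limit in \eqref{eq:flux} at $t=t_j$ gives
\[
h=\frac12\bigl(\sin^2\vartheta-(1-\cos\vartheta)^2\bigr)\frac4{3\cos\vartheta}=\frac43(1-\cos\vartheta).
\]
By \eqref{eq:hkappa}, $\tan\vartheta=\kappa$, whatever the sequence. Hence $(1+|\xi|)\,\xi'=-\ell u_t/u_x\to-\kappa$ as $|t|\to\infty$. Integrating, we obtain (iii).

\emph{Step 3 (minimality).} We use the calibration argument of Alberti, Ambrosio and Cabr\'e \cite{AAC}. By \eqref{eq:limits} and $u_t>0$, the graphs of the solutions $u^k(x,y,t)=u(x,t+k)$, $k\in\R$, foliate $\bH^1\times(-1,1)$. Define a smooth horizontal field $V(p,s)$ by $V(p,u^k(p))=\nabla u^k(p)$. Equation \eqref{AC} for $u^k$ reads
\[
\dv_pV+V\cdot\partial_sV=W'(s).
\]
This says that the first variation of
\[
\mathcal N(w)=\int_K\Bigl(V(p,w)\cdot\nabla w-\tfrac12|V(p,w)|^2+W(w)\Bigr)\,dp
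\]
vanishes identically. Here $K\subset\bH^1$ is a closed Euclidean ball, and $w$ ranges over the convex set of Lipschitz functions $K\to(-1,1)$ equal to $u$ on $\partial K$. So $\mathcal N$ is constant on this set. Now $\mathcal N(w)$ is at most the energy of $w$ in $K$, with equality for $w=u$. Thus $u$ minimizes the energy among these functions. For a general competitor, truncate it at $\pm(1-\delta)$ and let $\delta\to0$. This proves (ii).
\end{proof}

\begin{rem}
The left translate $(x,y,t)\mapsto u(x+1,t+y)$ is strictly increasing along $X$, along $T$ and along the right-invariant field $\tilde Y$. So these three monotonicity conditions together do not imply one-dimensional symmetry.
\end{rem}

\begin{rem}
Let $\mathbb G$ be a Carnot group with a surjective graded homomorphism $\pi:\mathbb G\to\bH^1$. Examples are the non-abelian Carnot groups that are free or have rank $2$ or $3$. After composing $\pi$ with an automorphism of $\bH^1$, we may assume that it sends some orthonormal horizontal frame to $X,Y,0,\dots,0$. Then $u\circ\pi$ answers the horizontal De Giorgi problem in $\mathbb G$ negatively.
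\end{rem}

\section{Rigidity in higher dimensions}\label{s:rigid}

When $n\ge2$, the field $T=[X_2,Y_2]$ is a commutator of two horizontal fields that are almost tangent to the level sets. We combine this with the method of quotients of derivatives from \cite{BCN,GG,AC}. Estimating powers of $Tu$ by integrating a commutator by parts is a known device in subelliptic regularity theory; see \cite{Zh}. A related difference between $n=1$ and $n\ge2$ appears in the regularity of minimal intrinsic graphs \cite{CCM}.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
In this proof, constants depend only on $n$. Let $\eps=\eps_n\le\frac12$, and put
\[
g=X_1u,\qquad\sigma=\frac{Tu}g,\qquad\beta=\frac{X_2u}g,\qquad\gamma=\frac{Y_2u}g .
\]
By assumption, $0<g\le2$ and $|\beta|,|\gamma|\le2\eps\le1$.

\emph{Step 1 (identities).} Let $\mathcal J=\Delta-W''(u)$. Differentiating \eqref{AC} gives
\[
\mathcal JTu=0,\qquad\mathcal JX_iu=-2Y_iTu,\qquad\mathcal JY_iu=2X_iTu .
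\]
For any smooth $w$ we have $\dv(g^2\nabla(w/g))=g\,\mathcal Jw-w\,\mathcal Jg$. Also, $2gZ(g\sigma)=Z(g^2\sigma)+g^2Z\sigma$ for any vector field $Z$. Therefore
\begin{align}
\dv(g^2\nabla\sigma)&=Y_1(g^2\sigma^2),\label{eq:sigma}\\
\dv(g^2\nabla\beta)&=(\beta Y_1-Y_2)(g^2\sigma)+g^2(\beta Y_1-Y_2)\sigma,\label{eq:beta}\\
\dv(g^2\nabla\gamma)&=(\gamma Y_1+X_2)(g^2\sigma)+g^2(\gamma Y_1+X_2)\sigma.\label{eq:gamma}
\end{align}
Since $X_1$ commutes with $X_2$ and $Y_2$, we have $X_2g=X_1(g\beta)$ and $Y_2g=X_1(g\gamma)$. Multiplying $Tu=X_2(g\gamma)-Y_2(g\beta)$ by $g$, we find
\begin{equation}\label{eq:commutator}
g^2\sigma=X_2(g^2\gamma)-Y_2(g^2\beta)-g^2(\gamma X_1\beta-\beta X_1\gamma).
\end{equation}

\emph{Step 2 (integral estimates).} Let $k=n+1$ and $0\le\chi\in C_c^\infty(\bH^n)$. Define
\begin{align*}
I_0&=\int g^2\sigma^{2k+2}\chi^{2k+2},& I_1&=\int g^2\sigma^{2k-2}|\nabla\sigma|^2\chi^{2k+2},\\
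I_2&=\int g^2\sigma^{2k}\bigl(|\nabla\beta|^2+|\nabla\gamma|^2\bigr)\chi^{2k+2},& I_3&=\int g^2\sigma^{2k}\chi^{2k}|\nabla\chi|^2 .
\end{align*}
In each of the following tests we integrate by parts so that no derivative falls on $g$, and then apply the Cauchy--Schwarz inequality.

Testing \eqref{eq:sigma} with $\sigma^{2k-1}\chi^{2k+2}$ gives
\[
I_1\le C\bigl(\sqrt{I_1I_3}+\sqrt{I_0I_1}+\sqrt{I_0I_3}\bigr),\qquad\text{so}\qquad I_1\le C(I_0+I_3).
\]
Next, let $\varphi=\sigma^{2k}\chi^{2k+2}$. Testing \eqref{eq:beta} with $\beta\varphi$ gives
\[
\int g^2\varphi|\nabla\beta|^2\le C\int g^2\Bigl(|\nabla\beta|\,|\nabla\varphi|+|\sigma|\,\varphi\,|\nabla\beta|+|\sigma|\,|\nabla\varphi|+\varphi\,|\nabla\sigma|\Bigr),
\]
and \eqref{eq:gamma} gives the same bound for $\gamma$. Hence
\[
I_2\le C\sqrt{I_2}\,\bigl(\sqrt{I_0}+\sqrt{I_1}+\sqrt{I_3}\bigr)+C\sqrt{I_0}\,\bigl(\sqrt{I_1}+\sqrt{I_3}\bigr),
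\]
so that $I_2\le C(I_0+I_3)$. Finally, test \eqref{eq:commutator} with $\sigma\varphi$. Every term on the right then contains an undifferentiated factor $\beta$ or $\gamma$, and we get
\[
I_0\le C\eps\sqrt{I_0}\,\bigl(\sqrt{I_1}+\sqrt{I_2}+\sqrt{I_3}\bigr).
\]
Altogether $I_0\le C\eps^2(I_0+I_3)$. If $\eps_n$ is small enough, then $I_0\le I_3$.

\emph{Step 3 (conclusion).} By H\"older's inequality,
\[
I_0\le I_3\le I_0^{\frac k{k+1}}\Bigl(\int g^2|\nabla\chi|^{2k+2}\Bigr)^{\frac1{k+1}},\qquad\text{so}\qquad I_0\le4\int|\nabla\chi|^{2k+2}.
\]
Take $\chi=\chi_0(x/r,y/r,t/r^2)$, where $\chi_0$ is a fixed cutoff function equal to $1$ near the origin. The last integral is a constant times $r^{2n+2-(2k+2)}=r^{-2}$. Letting $r\to\infty$, we obtain $\sigma\equiv0$. Thus $u$ does not depend on $t$, and it solves the Euclidean equation in $\R^{2n}$. The assumption gives $|Du|\le3\,\partial_{x_1}u$ and $\partial_{x_1}u\ge\frac12(1-u^2)$, so $u\to\pm1$ as $x_1\to\pm\infty$. By Theorem~\ref{thm:BBG}, $u$ is one-dimensional.
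\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} G.~Alberti, L.~Ambrosio, and X.~Cabr\'e. On a long-standing conjecture of E.~De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property. \emph{Acta Appl. Math.}, 65:9--33, 2001.

\bibitem{AC} L.~Ambrosio and X.~Cabr\'e. Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi. \emph{J. Amer. Math. Soc.}, 13:725--739, 2000.

\bibitem{BBG} M.~T. Barlow, R.~F. Bass, and C.~Gui. The Liouville property and a conjecture of De Giorgi. \emph{Comm. Pure Appl. Math.}, 53:1007--1038, 2000.

\bibitem{BSV} V.~Barone Adesi, F.~Serra Cassano, and D.~Vittone. The Bernstein problem for intrinsic graphs in Heisenberg groups and calibrations. \emph{Calc. Var. Partial Differential Equations}, 30:17--49, 2007.

\bibitem{BCN} H.~Berestycki, L.~Caffarelli, and L.~Nirenberg. Further qualitative properties for elliptic equations in unbounded domains. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 25:69--94, 1997.

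\bibitem{BFV} I.~Birindelli, F.~Ferrari, and E.~Valdinoci. Semilinear PDEs in the Heisenberg group: the role of the right invariant vector fields. \emph{Nonlinear Anal.}, 72:987--997, 2010.

\bibitem{BL} I.~Birindelli and E.~Lanconelli. A negative answer to a one-dimensional symmetry problem in the Heisenberg group. \emph{Calc. Var. Partial Differential Equations}, 18:357--372, 2003.

\bibitem{BP} I.~Birindelli and J.~Prajapat. One dimensional symmetry in the Heisenberg group. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 30:269--284, 2001.

\bibitem{BV08} I.~Birindelli and E.~Valdinoci. The Ginzburg--Landau equation in the Heisenberg group. \emph{Commun. Contemp. Math.}, 10:671--719, 2008.

\bibitem{BV11} I.~Birindelli and E.~Valdinoci. On the Allen--Cahn equation in the Grushin plane: a monotone entire solution that is not one-dimensional. \emph{Discrete Contin. Dyn. Syst.}, 29:823--838, 2011.

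\bibitem{BFF} G.~Bombardieri, M.~Fogagnolo, and V.~Franceschi. Mean-convex horizontal mean curvature flow in the Heisenberg group. arXiv:2610.38929, 2026.

\bibitem{CC} L.~Capogna and G.~Citti. Generalized mean curvature flow in Carnot groups. \emph{Comm. Partial Differential Equations}, 34:937--956, 2009.

\bibitem{CCM} L.~Capogna, G.~Citti, and M.~Manfredini. Smoothness of Lipschitz minimal intrinsic graphs in Heisenberg groups $\bH^n$, $n>1$. \emph{J. Reine Angew. Math.}, 648:75--110, 2010.

\bibitem{CGL} G.~Citti, N.~Garofalo, and E.~Lanconelli. Harnack's inequality for sum of squares of vector fields plus a potential. \emph{Amer. J. Math.}, 115:699--734, 1993.

\bibitem{DG} E.~De Giorgi. Convergence problems for functionals and operators. In \emph{Proceedings of the International Meeting on Recent Methods in Nonlinear Analysis (Rome, 1978)}, pages 131--188. Pitagora, Bologna, 1979.

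\bibitem{dPKW} M.~del Pino, M.~Kowalczyk, and J.~Wei. On De Giorgi's conjecture in dimension $N\ge9$. \emph{Ann. of Math. (2)}, 174:1485--1569, 2011.

\bibitem{FV} F.~Ferrari and E.~Valdinoci. A geometric inequality in the Heisenberg group and its applications to stable solutions of semilinear problems. \emph{Math. Ann.}, 343:351--370, 2009.

\bibitem{FS} G.~B. Folland and E.~M. Stein. Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group. \emph{Comm. Pure Appl. Math.}, 27:429--522, 1974.

\bibitem{Ga} N.~Garofalo. A note on monotonicity and Bochner formulas in Carnot groups. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 153, 2023.

\bibitem{GG} N.~Ghoussoub and C.~Gui. On a conjecture of De Giorgi and some related problems. \emph{Math. Ann.}, 311:481--491, 1998.

\bibitem{GV} G.~Giovannardi and S.~Verzellesi. The Bernstein problem in higher dimensional Heisenberg groups. arXiv:2610.13913, 2026.

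\bibitem{Gui} C.~Gui. Hamiltonian identities for elliptic partial differential equations. \emph{J. Funct. Anal.}, 254:904--933, 2008.

\bibitem{MSV} R.~Monti, F.~Serra Cassano, and D.~Vittone. A negative answer to the Bernstein problem for intrinsic graphs in the Heisenberg group. \emph{Boll. Unione Mat. Ital. (9)}, 1:709--727, 2008.

\bibitem{Mo} J.~Moser. Minimal solutions of variational problems on a torus. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 3:229--272, 1986.

\bibitem{NSC} S.~Nicolussi and F.~Serra Cassano. The Bernstein problem for Lipschitz intrinsic graphs in the Heisenberg group. \emph{Calc. Var. Partial Differential Equations}, 58, 2019.

\bibitem{Sa} O.~Savin. Regularity of flat level sets in phase transitions. \emph{Ann. of Math. (2)}, 169:41--78, 2009.

\bibitem{Zh} X.~Zhong. Regularity for variational problems in the Heisenberg group. arXiv:1711.03284, 2017.

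\end{thebibliography}

\end{document}
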